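\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\1}{\mathbf 1}
\newcommand{\F}{\mathcal F}
\newcommand{\ii}{\mathrm i}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathfrak M}
\newcommand{\loc}{{\rm loc}}
\newcommand{\weak}{{\rm weak}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathcal S}
\newcommand{\Sch}{\mathcal T}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Commutator estimates via triangular truncation]{Cwikel and Kato--Seiler--Simon estimates\\ for commutators via triangular truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}


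\begin{abstract}
We give a short proof of Frank's Schatten and weak Schatten class bounds for $[a(X),b(-\ii\nabla)]$ in terms of $\nabla a$ and $\nabla b$, in the full range $\max\{1,2d/(d+2)\}<p<\infty$. The original proof rests on a H\"ormander--Mikhlin theorem for Schur multipliers. We replace it by the formula $x=\frac12\int_{-1}^1\sgn(x-t)\,dt$ and Macaev's classical theorem on triangular truncation, whose proof we include.
\end{abstract}

\maketitle

\section{Introduction and main result}

Two classical inequalities control the singular values of the product of a function of position and a function of momentum on $L^2(\R^d)$, $d\geq1$. The first, due to Cwikel \cite{Cwikel}, is
\begin{equation}\label{eq:cwikel}
\|a(X)b(-\ii\nabla)\|_{\Sp^p_\weak}\lesssim_{d,p}\|a\|_{L^p}\|b\|_{L^p_\weak},
\qquad 2<p<\infty.
\end{equation}
The second, due to Kato and to Seiler and Simon \cite{SeSi}, is
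\begin{equation}\label{eq:kss}
\|a(X)b(-\ii\nabla)\|_{\Sp^p}\lesssim_{d,p}\|a\|_{L^p}\|b\|_{L^p},
\qquad 2\leq p<\infty.
\end{equation}
Both are proved in \cite[Theorems~4.1 and~4.2]{Simon}.

Here $\Sp^p$ and $\Sp^p_\weak$ are the ideals of compact operators $T$ whose singular values $s_n(T)$ make $(\sum_n s_n(T)^p)^{1/p}$, respectively $\sup_n n^{1/p}s_n(T)$, finite, and $\|f\|_{L^p_\weak}:=\sup_{t>0}t\,|\{|f|>t\}|^{1/p}$. Subscripts on $\lesssim$ list the parameters on which the constant may depend. We write $\F\psi=\widehat\psi$ for the unitary Fourier transform, so that $a(X)\psi=a\psi$ and $b(-\ii\nabla)\psi=\F^*(b\widehat\psi)$.

Frank \cite[Theorem~1]{Frank} recently found the counterparts of \eqref{eq:cwikel} and \eqref{eq:kss} for commutators. The purpose of this note is to give a simpler proof of his theorem.

\begin{theorem}\label{thm:main}
Let $d\geq1$, $\max\{1,2d/(d+2)\}<p<\infty$, and let $a,b\in L^1_\loc(\R^d)$ with $\nabla a\in L^p(\R^d)$.
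\begin{enumerate}
\item[(a)] If $\nabla b\in L^p_\weak(\R^d)$, then $[a(X),b(-\ii\nabla)]\in\Sp^p_\weak$ and
\[
\|[a(X),b(-\ii\nabla)]\|_{\Sp^p_\weak}\lesssim_{d,p}\|\nabla a\|_{L^p}\|\nabla b\|_{L^p_\weak}.
\]
\item[(b)] If $\nabla b\in L^p(\R^d)$, then $[a(X),b(-\ii\nabla)]\in\Sp^p$ and
\[
\|[a(X),b(-\ii\nabla)]\|_{\Sp^p}\lesssim_{d,p}\|\nabla a\|_{L^p}\|\nabla b\|_{L^p}.
\]
\end{enumerate}
\end{theorem}

\begin{remarks}
(a) As in \cite{Frank}, gradients are distributional, and the assertion is that the form \eqref{eq:form} on Schwartz functions is represented by an operator in the stated class.\\
(b) Two cases were known before \cite{Frank}: part (b) for $p=2$ (Simon \cite{Simon79}) and part (a) for $b(\xi)=|\xi|^{1-d/p}$, $p\neq d$ (Frank, Sukochev and Zanin \cite{FSZ}).\\
(c) The paper \cite{Frank} also contains bounds in Birman--Solomyak spaces and several counterexamples. We do not revisit those.
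\end{remarks}

\subsection*{Divided differences as averages of signs}

In momentum space, the kernel of the commutator is that of $(\nabla a)(X)$ multiplied by a divided difference of $b$. The difficulty is to show that this multiplication, suitably weighted, preserves Schatten classes. Our tool is the identity
\begin{equation}\label{eq:sign}
x=\frac12\int_{-1}^1\sgn(x-t)\,dt,\qquad -1\leq x\leq1.
\end{equation}
To see how it works, let $b:\R\to\R$ be $1$-Lipschitz. Then \eqref{eq:sign} gives
\begin{equation}\label{eq:model}
\frac{b(\xi)-b(\eta)}{\xi-\eta}
=\frac12\sgn(\xi-\eta)\int_{-1}^1\sgn\bigl((b(\xi)-t\xi)-(b(\eta)-t\eta)\bigr)\,dt.
\end{equation}
Each sign on the right compares a function of $\xi$ with a function of $\eta$. Multiplying a kernel by such a sign is a difference of two triangular truncations, and these are bounded on $\Sp^p$, $1<p<\infty$, uniformly in the two functions, by Macaev's theorem \cite{Macaev,GK}.

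In particular, \eqref{eq:model} reproves the theorem of Potapov and Sukochev \cite{PS} that divided differences of Lipschitz functions are Schur multipliers on $\Sp^p$. Their proof, and its shortening by de la Salle \cite{dlS}, use imaginary powers and the vector-valued Marcinkiewicz theorem. We have not seen \eqref{eq:model} in the literature, but there are related arguments. Davies \cite{Davies} used triangular truncation to treat $b(\xi)=|\xi|$. The closest work we know is by Gonz\'alez-P\'erez, Parcet, P\'erez Garc\'ia and Ricard \cite{GPPR}. They combine Gaussian averages of sign multipliers with noncommutative Khintchine inequalities, or with Krivine's argument, and obtain among other things new proofs of the results of \cite{PS} and \cite{CGPT}.

\subsection*{Outline of the paper}

We keep the plan of \cite{Frank}, which builds on \cite{FSZ}. One bounds the differences of $b$ by a maximal function $g$ of $\nabla b$, writes the commutator in terms of Schur multipliers acting on $g^\tau(-\ii\nabla)(\partial_ja)(X)g^{1-\tau}(-\ii\nabla)$, and factors this operator so that \eqref{eq:cwikel} or \eqref{eq:kss} applies.

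The new part is the multiplier bound in Section~\ref{sec:multiplier}. In \cite{Frank} this step requires the H\"ormander--Mikhlin theorem of \cite{CGPT}, a lemma on substituting measurable maps into multipliers, bounds for three families of imaginary powers and for Riesz multipliers, and a Mellin representation. None of these is needed here. We round $g$ to a power of two and apply \eqref{eq:sign} on each block diagonal $g(\xi)=2^ng(\eta)$. (Splitting into dyadic block diagonals is a familiar device; for divided differences see, e.g., \cite[Section~3]{HS}.) Summing over $n$ costs an arbitrarily small amount in an exponent, so our multiplier bound is slightly weaker than that of \cite{Frank}. This does not affect Theorem~\ref{thm:main}, whose range of $p$ is open.

Section~\ref{sec:proof} completes the proof. We work with Hilbert--Schmidt operators and pass to weak limits at the end, which also removes the need for the approximation results in the appendix of \cite{Frank}. Apart from \eqref{eq:cwikel} and \eqref{eq:kss}, we use only the maximal theorem, the Poincar\'e inequality in its pointwise and $L^p$ forms, and H\"older's inequality, duality and interpolation for Schatten classes.

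\section{Schur multipliers from triangular truncations}\label{sec:multiplier}

Let $1<p<\infty$ and let $\J$ be $\Sp^p$ or $\Sp^p_\weak$. In the second case we use the equivalent norm $\|T\|_\J:=\sup_nn^{1/p-1}\sum_{k\leq n}s_k(T)$. In both cases, a bounded operator $T$ belongs to $\J$ if and only if
\begin{equation}\label{eq:dual}
\|T\|_\J=\sup_F|\Tr FT|
\end{equation}
is finite, where $F$ runs through a fixed set of finite-rank operators. For $\Sp^p$ these are the ones with $\|F\|_{\Sp^{p'}}\leq1$. For $\Sp^p_\weak$ they are, by Ky Fan's formula, the operators $n^{1/p-1}V$ with $V$ a partial isometry of rank $n\geq1$.

For a bounded measurable function $m$ on $\R^d\times\R^d$ and $T\in\Sp^2$, let $\Sch_mT\in\Sp^2$ be the operator with kernel $m(\xi,\eta)T(\xi,\eta)$. Let $\|m\|_\M$ be the smallest $C\in[0,\infty]$ with $\|\Sch_mT\|_\J\leq C\|T\|_\J$ for all $T\in\Sp^2\cap\J$. This quantity is subadditive and submultiplicative. Moreover, if $\mu$ is a probability measure and $m_t(\xi,\eta)$ is bounded and jointly measurable, then \eqref{eq:dual} and Fubini's theorem give
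\begin{equation}\label{eq:average}
\Bigl\|\int m_t\,d\mu(t)\Bigr\|_\M\leq\sup_t\|m_t\|_\M.
\end{equation}

The aim of this section is the following weighted version of \eqref{eq:model} in $d$ dimensions. We write $|z|_1:=\sum_j|z_j|$ and $2^\Z:=\{2^k:k\in\Z\}$.

\begin{proposition}\label{prop:multiplier}
Let $0\leq\theta<\tau<1$, and let $b:\R^d\to\R$ and $g:\R^d\to2^\Z$ be measurable functions such that
\begin{equation}\label{eq:hyp}
|b(\xi)-b(\eta)|\leq|\xi-\eta|\,g(\xi)^\theta g(\eta)^{1-\theta}
\quad\text{for a.e. }(\xi,\eta)\text{ with }g(\xi)\geq g(\eta).
\end{equation}
Put
\[
\omega(\xi,\eta):=\frac{1+\sgn(g(\xi)-g(\eta))}2,\qquad
r(\xi,\eta):=\frac{\omega(\xi,\eta)\,(b(\xi)-b(\eta))}{|\xi-\eta|_1\,g(\xi)^\tau g(\eta)^{1-\tau}}.
\]
Then $\|r\|_\M\lesssim_{d,p,\tau-\theta}1$.
\end{proposition}

We deduce this from Macaev's theorem \cite{Macaev}. The proof of the latter given below is the classical doubling argument of Gohberg and Krein \cite[Chapter~III]{GK}, which parallels Cotlar's treatment of the Hilbert transform \cite{Cotlar}.

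\begin{lemma}\label{lem:macaev}
For all measurable $\alpha,\beta:\R^d\to\R$, each of the functions
\[
\1(\alpha(\xi)>\beta(\eta)),\qquad
\1(\alpha(\xi)=\beta(\eta)),\qquad
\sgn(\alpha(\xi)-\beta(\eta))
\]
has $\|\cdot\|_\M$ bounded by a constant depending only on $p$.
\end{lemma}

\begin{proof}
It is enough to treat $\chi(\xi,\eta):=\1(\alpha(\xi)>\beta(\eta))$, because the other two functions are linear combinations of $1$, $\chi$ and $\1(-\alpha(\xi)>-\beta(\eta))$. Let $c_s$ be the supremum over $\alpha,\beta$ of $\|\chi\|_\M$ for $\J=\Sp^s$. Clearly $c_2\leq1$.

Suppose that $s\geq2$ and $c_s<\infty$. With $\widetilde\chi(\xi,\eta):=\1(\beta(\xi)>\beta(\eta))$ we have
\[
\chi(\zeta,\xi)\chi(\zeta,\eta)
=\widetilde\chi(\xi,\eta)\,\chi(\zeta,\xi)+(1-\widetilde\chi(\xi,\eta))\,\chi(\zeta,\eta),
\]
since both sides equal $\1(\alpha(\zeta)>\max\{\beta(\xi),\beta(\eta)\})$. Let $T\in\Sp^2$ and $A:=\Sch_\chi T$. Multiplying by $\overline{T(\zeta,\xi)}\,T(\zeta,\eta)$ and integrating in $\zeta$, we find
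\[
A^*A=\Sch_{\widetilde\chi}(A^*T)+\Sch_{1-\widetilde\chi}(T^*A).
\]
By H\"older's inequality, $\|A\|_{\Sp^{2s}}^2\leq(2c_s+1)\|A\|_{\Sp^{2s}}\|T\|_{\Sp^{2s}}$. All these norms are finite, so $c_{2s}\leq2c_s+1$.

Hence $c_s<\infty$ for $s=2,4,8,\ldots$. Since $\Sch_\chi$ is self-adjoint on $\Sp^2$, duality gives $c_{s'}\leq c_s$ for these $s$. We choose one with $s'<p<s$. Real interpolation between $\Sp^{s'}$ and $\Sp^s$ then gives the bound on both $\Sp^p$ and $\Sp^p_\weak$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:multiplier}]
For $n\geq0$ let $\Delta_n:=\{(\xi,\eta):g(\xi)=2^ng(\eta)\}$. On $\Delta_n$ the weight in \eqref{eq:hyp} is both a function of $\xi$ alone and a function of $\eta$ alone:
\[
w:=g(\xi)^\theta g(\eta)^{1-\theta}=2^{(\theta-1)n}g(\xi)=2^{\theta n}g(\eta).
\]
Also $g(\xi)^\tau g(\eta)^{1-\tau}=2^{(\tau-\theta)n}w$ there. Therefore
\[
r=\frac12\,r_0+\sum_{n\geq1}2^{-(\tau-\theta)n}\,r_n,
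\qquad
r_n:=\1_{\Delta_n}\frac{b(\xi)-b(\eta)}{w\,|\xi-\eta|_1},
\]
and $|r_n|\leq1$ almost everywhere by \eqref{eq:hyp}. In view of \eqref{eq:average}, it suffices to show that $\|r_n\|_\M\lesssim_{d,p}1$.

Up to a null set, $\R^d\times\R^d$ is the disjoint union of the $2^d$ sets
\[
\Gamma_\epsilon:=\{(\xi,\eta):\epsilon_j\xi_j>\epsilon_j\eta_j\text{ for all }j\},
\qquad\epsilon\in\{-1,1\}^d.
\]
Fix $n$ and $\epsilon$. On $\Delta_n\cap\Gamma_\epsilon$ we have
\[
0<w\,|\xi-\eta|_1=u(\xi)-v(\eta),
\]
where $u(\xi):=2^{(\theta-1)n}g(\xi)\,\epsilon\cdot\xi$ and $v(\eta):=2^{\theta n}g(\eta)\,\epsilon\cdot\eta$. Thus \eqref{eq:sign}, applied with $x=r_n(\xi,\eta)$, yields
\[
\1_{\Gamma_\epsilon}r_n
=\1_{\Gamma_\epsilon}\1_{\Delta_n}\cdot\frac12\int_{-1}^1
\sgn\bigl((b-tu)(\xi)-(b-tv)(\eta)\bigr)\,dt.
\]
Lemma~\ref{lem:macaev} applies to the integrand, to $\1_{\Delta_n}$, and to each of the $d$ factors $\1(\epsilon_j\xi_j>\epsilon_j\eta_j)$ of $\1_{\Gamma_\epsilon}$. By \eqref{eq:average} and submultiplicativity, $\|\1_{\Gamma_\epsilon}r_n\|_\M\lesssim_{d,p}1$. Summing over $\epsilon$ finishes the proof.
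\end{proof}

\section{The commutator identity and proof of the main result}\label{sec:proof}

We prove both parts of Theorem~\ref{thm:main} together. The pair $(E,\J)$ stands for $(L^p_\weak,\Sp^p_\weak)$ in part (a) and for $(L^p,\Sp^p)$ in part (b). We set
\[
q:=\max\Bigl\{1,\frac{2d}{d+2}\Bigr\}\in[1,2),\qquad\theta:=\frac q2.
\]
The hypothesis of the theorem reads $p>q$. It allows us to fix $\tau=\tau(d,p)$ with
\begin{equation}\label{eq:tau}
\theta<\tau<\min\{1,p/2\}.
\end{equation}

\subsection{The commutator identity}

Inner products are linear in the second argument. Suppose that
\begin{equation}\label{eq:growth}
(1+|\cdot|)^{-d-1}a\in L^2(\R^d),\qquad(1+|\cdot|)^{-d-1}b\in L^2(\R^d).
\end{equation}
Lemma~\ref{lem:pointwise} below shows that this holds in the setting of Theorem~\ref{thm:main}. Then $a(X)$ and $b(-\ii\nabla)$ map Schwartz space continuously into $L^2$, and the commutator is the continuous form
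\begin{equation}\label{eq:form}
\langle\phi,[a(X),b(-\ii\nabla)]\psi\rangle
:=\langle\overline a\phi,b(-\ii\nabla)\psi\rangle-\langle\overline b(-\ii\nabla)\phi,a\psi\rangle
\end{equation}
on Schwartz functions. It is bilinear in $(a,b)$ and vanishes if $a$ or $b$ is constant.

The next proposition is a one-sided variant of the identity in \cite[Subsection~3.2]{Frank}.

\begin{proposition}\label{prop:identity}
Let $a\in C_c^\infty(\R^d)$ and $b\in L^2_\loc(\R^d)$ be real, and let $g:\R^d\to2^\Z$ be measurable and satisfy \eqref{eq:hyp}. Let $\Omega\subset\R^d$ be a bounded measurable set on which $g$ is bounded. Define $C_\Omega\in\Sp^2$ by letting $\F C_\Omega\F^*$ have the kernel
\begin{equation}\label{eq:kernel}
k(\xi,\eta):=(2\pi)^{-d/2}\,\1_\Omega(\xi)\1_\Omega(\eta)\,\widehat a(\xi-\eta)\,(b(\eta)-b(\xi)),
\end{equation}
and put
\[
K_j:=(\1_\Omega g^\tau)(-\ii\nabla)\,(\partial_ja)(X)\,(\1_\Omega g^{1-\tau})(-\ii\nabla).
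\]
Then, with $r$ from Proposition~\ref{prop:multiplier} and $m_j(\xi,\eta):=r(\xi,\eta)\sgn(\xi_j-\eta_j)$,
\[
\F C_\Omega\F^*=A-A^*,\qquad A:=\ii\sum_{j=1}^d\Sch_{m_j}(\F K_j\F^*).
\]
Consequently, $\|C_\Omega\|_\J\lesssim_{d,p}\sum_j\|K_j\|_\J$.
\end{proposition}

\begin{proof}
The operator $\F K_j\F^*$ has the square integrable kernel
\[
(2\pi)^{-d/2}\,\1_\Omega(\xi)\1_\Omega(\eta)\,\ii(\xi_j-\eta_j)\,\widehat a(\xi-\eta)\,g(\xi)^\tau g(\eta)^{1-\tau}.
\]
Since $\sum_j(\xi_j-\eta_j)\sgn(\xi_j-\eta_j)=|\xi-\eta|_1$, the kernel of $A$ is $\omega k$. As $a$ and $b$ are real, $\overline{k(\eta,\xi)}=-k(\xi,\eta)$. Together with $\omega(\eta,\xi)=1-\omega(\xi,\eta)$, this shows that $-A^*$ has kernel $(1-\omega)k$, and the identity follows. For the norm bound, note that $\|m_j\|_\M\lesssim_{d,p}1$ by Proposition~\ref{prop:multiplier} and Lemma~\ref{lem:macaev}.
\end{proof}

\subsection{A pointwise bound on differences}

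We now construct $g$. The inequality \eqref{eq:pointwise} below is Frank's refinement \cite[Subsection~3.3]{Frank} of Haj\l asz's inequality \cite{Ha}. We prove it by Hedberg's splitting argument \cite{Hedberg}, which covers all dimensions at once.

\begin{lemma}\label{lem:pointwise}
Let $b\in L^1_\loc(\R^d)$ be nonconstant with $\nabla b\in E$. Then there is a measurable $g:\R^d\to2^\Z$ that satisfies \eqref{eq:hyp} and
\[
\|g\|_E\lesssim_{d,p}\|\nabla b\|_E.
\]
Moreover, $(1+|\cdot|)^{-d-1}b\in L^2(\R^d)$.
\end{lemma}

\begin{proof}
Let $h:=|\nabla b|$ and $G:=(M(h^q))^{1/q}$, where $M$ is the Hardy--Littlewood maximal operator. Then $G>0$ everywhere and $Mh\leq G$. Since $p/q>1$, the operator $M$ is bounded on $L^{p/q}$ and on $L^{p/q}_\weak$, so $\|G\|_E\lesssim_{d,p}\|h\|_E$.

For every ball $B$, the mean $b_B$ of $b$ over $B$ satisfies
\begin{equation}\label{eq:potential}
|b(x)-b_B|\lesssim_d\int_B\frac{h(z)}{|x-z|^{d-1}}\,dz\qquad\text{for a.e. }x\in B;
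\end{equation}
see \cite[Lemma~7.16]{GT}. Outside one null set, $G$ is finite and \eqref{eq:potential} holds for all balls with rational center and radius. Let $\xi\neq\eta$ lie outside this set, with $G(\xi)\geq G(\eta)$, and put $R:=|\xi-\eta|$. We choose a rational ball $B\subset B_{2R}(\eta)$ containing both points, so that $\|h\|_{L^q(B)}\lesssim_dR^{d/q}G(\eta)$.

For $x\in\{\xi,\eta\}$ and $\delta>0$, we split the integral in \eqref{eq:potential} at $|x-z|=\delta$. Summing over dyadic annuli bounds the inner part by a constant times $\delta Mh(x)\leq\delta G(\xi)$. For the outer part we use H\"older's inequality. Because $q=1$ or $q<d$, the $L^{q'}$ norm of $|z|^{1-d}$ on $\{|z|\geq\delta\}$ is a finite constant times $\delta^{1-d/q}$. Altogether,
\[
|b(\xi)-b(\eta)|\lesssim_d\delta\,G(\xi)+\delta^{1-d/q}R^{d/q}G(\eta).
\]
For $\delta:=R\,(G(\eta)/G(\xi))^{q/d}$, both terms equal $R\,G(\xi)^{1-q/d}G(\eta)^{q/d}$. Now $1-q/d\leq\theta$, with equality if $d\geq2$. Hence, for all $\xi,\eta$ outside the null set,
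\begin{equation}\label{eq:pointwise}
|b(\xi)-b(\eta)|\leq C_d\,|\xi-\eta|\max\{G(\xi),G(\eta)\}^\theta\min\{G(\xi),G(\eta)\}^{1-\theta}.
\end{equation}
We take for $g$ the smallest element of $2^\Z$ that is at least $C_dG$, with $g:=1$ where $G=\infty$. Then $C_dG\leq g<2C_dG$ almost everywhere, which gives \eqref{eq:hyp} and the norm bound.

Finally, fixing $\eta$ in \eqref{eq:pointwise} and recalling that $2\theta=q$, we obtain
\[
|b(\xi)|^2\lesssim_b(1+|\xi|)^2\,(1+G(\xi)^q)\qquad\text{for a.e. }\xi.
\]
Since $G^q\in L^{p/q}_\weak\subset L^1+L^\infty$, the last assertion follows.
\end{proof}

\subsection{Proof of the commutator bounds}

We will use the Fatou property of $\J$. If $\|T_n\|_\J\leq C$ and $\langle\phi,T_n\psi\rangle$ converges for all $\phi,\psi$ in a dense subspace, then $T_n$ converges weakly to a bounded operator $T$. By \eqref{eq:dual}, $T\in\J$ and $\|T\|_\J\leq C$.

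\begin{proof}[Proof of Theorem~\ref{thm:main}]
By bilinearity we may assume that $a$ and $b$ are real and nonconstant. Lemma~\ref{lem:pointwise}, applied to each of them, gives \eqref{eq:growth}. Let $g$ be the function that the lemma associates with $b$.

\emph{Step 1.} Assume that $a\in C_c^\infty(\R^d)$. We apply Proposition~\ref{prop:identity} with
\[
\Omega=\Omega_N:=\{\xi:|\xi|\leq N,\ g(\xi)\leq N\}.
\]
Writing $f:=\partial_ja$ and $g_N:=\1_{\Omega_N}g$, we factor, as in \cite{FSZ,Frank},
\[
K_j=\bigl(|f|^\tau(X)\,g_N^\tau(-\ii\nabla)\bigr)^*\,(\sgn f)(X)\,\bigl(|f|^{1-\tau}(X)\,g_N^{1-\tau}(-\ii\nabla)\bigr).
\]
By \eqref{eq:tau} and $\theta\geq1/2$, we have $p/(1-\tau)>p/\tau>2$. We may therefore apply \eqref{eq:cwikel} in case (a), or \eqref{eq:kss} in case (b), to the outer factors with the exponents $p/\tau$ and $p/(1-\tau)$. Their norms are at most constant multiples of $(\|f\|_{L^p}\|g\|_E)^\tau$ and $(\|f\|_{L^p}\|g\|_E)^{1-\tau}$. H\"older's inequality for weak or strong Schatten classes gives $\|K_j\|_\J\lesssim_{d,p}\|f\|_{L^p}\|g\|_E$, and so
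\[
\|C_{\Omega_N}\|_\J\lesssim_{d,p}\|\nabla a\|_{L^p}\|\nabla b\|_E
\]
uniformly in $N$. With $P_N:=\1_{\Omega_N}(-\ii\nabla)$, formula \eqref{eq:kernel} means that, for Schwartz functions $\phi,\psi$,
\[
\langle\phi,C_{\Omega_N}\psi\rangle
=\langle aP_N\phi,P_Nb(-\ii\nabla)\psi\rangle-\langle P_Nb(-\ii\nabla)\phi,aP_N\psi\rangle.
\]
Since $a$ is bounded and $P_N\to1$ strongly, this tends to \eqref{eq:form} as $N\to\infty$. The Fatou property proves the theorem for $a\in C_c^\infty(\R^d)$.

\emph{Step 2.} For general $a$, fix a real $\kappa\in C_c^\infty(B_2(0))$ with $\kappa=1$ on $B_1(0)$. Let $\rho_n\geq0$ be a standard mollifier supported in $B_{1/n}(0)$, let $\gamma_n$ be the mean of $a$ over $B_{2n}(0)$, and set
\[
a_n:=\rho_n*\bigl(\kappa(\cdot/n)\,(a-\gamma_n)\bigr)\in C_c^\infty(\R^d).
\]
Poincar\'e's inequality $\|a-\gamma_n\|_{L^p(B_{2n}(0))}\lesssim_dn\|\nabla a\|_{L^p}$ implies $\|\nabla a_n\|_{L^p}\lesssim_d\|\nabla a\|_{L^p}$. By Step 1,
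\[
\sup_n\|[a_n(X),b(-\ii\nabla)]\|_\J\lesssim_{d,p}\|\nabla a\|_{L^p}\|\nabla b\|_E.
\]
On $B_{n-1}(0)$ we have $a_n+\gamma_n=\rho_n*a$, so $a_n+\gamma_n\to a$ in $L^2_\loc$. Constants do not contribute to \eqref{eq:form}. Hence, for $\phi,\psi\in C_c^\infty(\R^d)$,
\[
\langle\phi,[a_n(X),b(-\ii\nabla)]\psi\rangle\longrightarrow\langle\phi,[a(X),b(-\ii\nabla)]\psi\rangle.
\]
The Fatou property now provides an operator in $\J$ that obeys the claimed bound and represents \eqref{eq:form} on $C_c^\infty(\R^d)$. By density and continuity, it represents \eqref{eq:form} on all Schwartz functions.
\end{proof}

\subsection*{AI declaration}
This note was written by an AI system.

\end{document}
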